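\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\binomQ}{\genfrac[]{0pt}{}}

\begin{document}

\title{Koornwinder polynomials one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the binomial formula for
Koornwinder polynomials and of Macdonald's evaluation, symmetry and norm
conjectures, with all six parameters free, and for both the continuous and
the $q$-Racah inner product. In the basis of Okounkov's interpolation
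polynomials, the off-diagonal part of Koornwinder's difference operator
removes a single box. After rescaling, its matrix is the transpose of the
matrix of the one-box Pieri rule for the dual parameters. All of the
results follow from this fact.
\end{abstract}

\tableofcontents

\section{Introduction}

The Koornwinder polynomials \cite{Koo} extend the Askey--Wilson polynomials
\cite{AW} to $n$ variables. Macdonald conjectured three of their basic
properties: a product formula for the principal specialization, a symmetry
between the index and the point of evaluation, and a product formula for
the norm. The main theorem of Rains' paper \cite[Section 5]{Rains} proves
them in the following form. Let $\bar P^*_\mu$ be Okounkov's interpolation
polynomials \cite{Ok}, and set
\begin{equation}\label{eq:intro}
K_\lambda(x)=\sum_{\mu\subset\lambda}
\binomQ{\lambda}{\mu}\frac{k^0_\lambda}{k^0_\mu}\,\bar P^*_\mu(x;t_0),
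\end{equation}
where $k^0_\lambda$ is the conjectured principal specialization and the
binomial coefficient is a normalized value of an interpolation polynomial.
Then the $K_\lambda$ have the conjectured specialization and symmetry, and
they are orthogonal, with the conjectured norms, for Koornwinder's density
and for the $q$-Racah weight of \cite{vDS}. Our purpose is to give a
simpler proof of this theorem. It appears below as Theorems
\ref{thm:sym} and \ref{thm:eigen}--\ref{thm:racah}.

The earlier proofs each develop a substantial theory first. Van Diejen
\cite{vD} treated self-dual parameters using his family of $n$ commuting
difference operators, and Sahi \cite{Sahi} removed the restriction using
the double affine Hecke algebra; see also \cite{Stok,Mac2}. Chalykh's
approach \cite{Cha} goes through Baker--Akhiezer functions. Okounkov
\cite{Ok} obtained the binomial formula, with the principal specializations
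left unevaluated, from van Diejen's operators and a $q$-integral
representation of $\bar P^*_\mu$. In \cite{Rains}, orthogonality depends on
the invariance of \eqref{eq:intro} under permutations of $t_0,\dots,t_3$.
That is deduced from bulk branching and Pieri rules involving skew
Macdonald polynomials, by way of connection coefficients and a multivariate
$q$-Saalsch\"utz sum. The norm then needs an inversion theorem and a
multivariate ${}_6\phi_5$ sum. A later and shorter argument of Rains
\cite{Rains2} obtains the specialization and the norm from integral
operators built on an integral of Gustafson, and relies on \cite{vD} or
\cite{Ok} for the symmetry.

We use none of these tools, and no property of ordinary Macdonald
polynomials. Let $B_\mu$ be $\bar P^*_\mu$ scaled to have value $1$ at the
point indexed by $\mu$, let $L$ be Koornwinder's operator, and let
$X=\sum_i(x_i+1/x_i)$. We prove two relations,
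\[
XB_\nu=X(\nu)B_\nu+\sum_i\psi_i(\nu)B_{\nu+e_i},
\qquad
LB_\mu=E_\mu B_\mu+\sum_iA^+_i(\mu-e_i)B_{\mu-e_i},
\]
by evaluating both sides at partitions. Here $\psi_i$ is an explicit
product and $A^+_i$ is simply a coefficient of $L$. If we apply $L$ to
\eqref{eq:intro} using the second relation, the result is summed by the
first relation for the dual parameters. Thus $K_\lambda$ is an
eigenfunction of $L$. Parameter symmetry and orthogonality become
consequences, and the norm follows from a one-box recurrence. Each explicit
identity that has to be checked along the way is an equality of two
products.

The second relation (Lemma \ref{lem:lower}), and its pairing with the first
(Theorem \ref{thm:eigen}), are the steps that we have not found in the
literature. For $n=1$ they are the classical series solution of the
Askey--Wilson difference equation; compare the bidiagonal form of a Leonard
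pair \cite{Ter}. One-box recurrences for the coefficients of multivariate
Jacobi polynomials go back to James and Constantine \cite{JC}. The other
ingredients are known, and we include their proofs so that the whole
argument can be seen. The interpolation lemma uses the induction of Knop
and Sahi \cite{KS} and two reductions from \cite[Section 2]{Ok}. The proof
of extra vanishing, with its difference operator, is due to Rains
\cite[Section 3]{Rains}. The derivation of the one-box Pieri rule is that
of Okounkov and Olshanski \cite{OO}; for type $BC$, and for the one-box
binomial coefficients, see Chen and Sahi \cite{CS}. Triangularity and
self-adjointness of $L$ are from \cite{Koo}, and the discrete analogue of
the latter is from \cite{vDS}. Deducing norms from symmetry is
Koornwinder's method; see \cite[Chapter VI]{Mac} and \cite{vD}.

Section \ref{sec:notation} fixes notation and records two elementary
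lemmas. Section \ref{sec:interp} constructs the interpolation polynomials
and proves the first relation. Section \ref{sec:koorn} proves the second
relation and the theorem.

\section{Notation}\label{sec:notation}

Partitions have at most $n$ parts, and we regard them as vectors in $\Z^n$,
with unit vectors $e_1,\dots,e_n$. We write $\mu\subset\lambda$ if
$\mu_i\le\lambda_i$ for all $i$. We write $\mu\le\lambda$ (dominance) if
$\mu_1+\dots+\mu_i\le\lambda_1+\dots+\lambda_i$ for all $i$; the sizes may
differ. An \emph{ideal} is a finite set of partitions that is closed
downward under dominance.

Let $\Lambda$ be the ring of $BC_n$-symmetric polynomials, that is, of
symmetric polynomials in the quantities $x_i+1/x_i$. It has a basis of
orbit sums $m_\lambda$ of the monomials $x^\lambda$. We write $\Lambda_S$
for the span of the $m_\lambda$ with $\lambda\in S$, and put
$X=m_{1}=\sum_i(x_i+1/x_i)$.

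As usual $(a;q)_k=\prod_{0\le j<k}(1-q^ja)$, and $(a;q)$ is the infinite
product. We use the symbols of \cite{Rains}, suppressing the parameters
$q,t$:
\begin{gather*}
C^0_\lambda(a)=\prod_{(i,j)\in\lambda}(1-q^{j-1}t^{1-i}a),\qquad
C^-_\lambda(a)=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j}t^{\lambda'_j-i}a),\\
C^+_\lambda(a)=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i+j-1}t^{2-\lambda'_j-i}a).
\end{gather*}
The partition $2\lambda^2$ is
$(2\lambda_1,2\lambda_1,\dots,2\lambda_n,2\lambda_n)$; it is the only one
allowed more than $n$ parts. We read $a/bc$ as $a/(bc)$. Finally, put
\begin{equation}\label{eq:phi}
\phi(y)=\frac{1-ty}{1-y},\qquad\text{so that}\qquad
\phi(1/t)=0,\quad \phi(1/y)\,\phi(y/t)=t.
\end{equation}

The following abbreviations are in force whenever a pair of partitions
$\nu$, $\nu+e_i$ is under discussion. We put $z_j=q^{\nu_j}t^{n-j}$ and
\[
U=\prod_{j\ne i}\phi(z_i/z_j),\qquad
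V=\prod_{j\ne i}\phi(z_j/qz_i),\qquad
R(a)=\frac{(1-az_i^2)(1-qaz_i^2)}{(1-az_i)\prod_{j\ne i}\phi(az_iz_j)}.
\]
For a function $G$ on partitions, $\partial G=G_{\nu+e_i}/G_\nu$.

\begin{lem}\label{lem:ratios}
We have $\partial C^0(t^{n-1}a)=1-az_i$, $\ \partial C^+(t^{2n-2}a)=R(a)$,
and
\[
\partial C^-(q)\,\partial C^-(t)=t^{2i-1-n}(1-qz_i)(1-tz_i)\,V/U.
\]
\end{lem}

\begin{proof}
The first formula is immediate. For the others we may take $|q|<1$. Given
$k\le l\le n$, the boxes $(k,j)$ with $\nu'_j=l$ are those with
$\nu_{l+1}<j\le\nu_l$. Hence, with $z_{n+1}=1/t$,
\begin{align*}
C^+_\nu(t^{2n-2}a)&=\prod_{k\le l}\frac{(taz_kz_{l+1};q)}{(az_kz_l;q)}
=\prod_k\frac{(az_k;q)}{(az_k^2;q)}
\prod_{k<l}\frac{(taz_kz_l;q)}{(az_kz_l;q)},\\
C^-_\nu(a)&=\prod_{k\le l}\frac{(az_k/z_l;q)}{(az_k/tz_{l+1};q)}
=\prod_k\frac{(a;q)}{(az_k;q)}
\prod_{k<l}\frac{(az_k/z_l;q)}{(az_k/tz_l;q)}.
\end{align*}
Replacing $z_i$ by $qz_i$ gives the second formula, and also
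\[
\partial C^-(a)=(1-az_i)\prod_{j<i}\phi(az_j/qtz_i)
\prod_{j>i}\phi(az_i/tz_j)^{-1}.
\]
Rewrite the case $a=q$ using \eqref{eq:phi}, and multiply by the case
$a=t$.
\end{proof}

We will meet two difference operators, and the next lemma covers both. Let
\[
d(x)=\prod_i(x_i-1/x_i)\prod_{i<j}(x_i+1/x_i-x_j-1/x_j).
\]

\begin{lem}\label{lem:tri}
Let $(Mf)(x)=\sum_\alpha c_\alpha(x)f(q^{\alpha_1}x_1,\dots,q^{\alpha_n}x_n)$
be a finite sum with rational coefficients. Suppose that for all
$f\in\Lambda$, the function $Mf$ is $BC_n$-symmetric and $d\cdot Mf$ is a
Laurent polynomial. Suppose also that each $c_\alpha$ expands as a power
series in $x_2/x_1,\dots,x_n/x_{n-1},1/x_n$, with constant term
$c^0_\alpha$. Then $M$ preserves $\Lambda$, and
\[
Mm_\lambda=\Bigl(\sum_\alpha c^0_\alpha q^{\alpha\cdot\lambda}\Bigr)m_\lambda
+\text{dominated terms}.
\]
\end{lem}

\begin{proof}
The Laurent polynomial $d\cdot Mf$ is antisymmetric, so it is divisible by
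$d$. Every exponent vector in $m_\lambda$ is dominated by $\lambda$, and
multiplication by $x_{i+1}/x_i$ or $1/x_n$ strictly lowers an exponent
vector in the dominance order.
\end{proof}

\section{Interpolation polynomials}\label{sec:interp}

In this section the coefficient field is $\Q(q^{1/2},t,s)$. Since $s$ is an
indeterminate, any result may be applied with $ts$, $qs$ or $q^{1/2}s$ in
its place. To a partition $\mu$ we attach the point $x(\mu;s)$ with
coordinates $x_i(\mu;s)=q^{\mu_i}t^{n-i}s$.

\begin{lem}\label{lem:interp}
For any ideal $S$, there is exactly one element of $\Lambda_S$ with
prescribed values at the points $x(\mu;s)$, $\mu\in S$.
\end{lem}

\begin{proof}
By counting dimensions, it is enough to show that an element
$f\in\Lambda_S$ vanishing at these points is zero. We induct on $n+|S|$;
the cases $n=0$ and $S=\emptyset$ are trivial.

Let $S'=\{\mu\in S:\mu_n=0\}$. In $n-1$ variables, the polynomial
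$f(x_1,\dots,x_{n-1},s)$ lies in $\Lambda_{S'}$ and vanishes at $x(\mu;ts)$
for $\mu\in S'$. It is therefore zero, and by symmetry
\[
f=\Pi f_1,\qquad \Pi=\prod_i(x_i+1/x_i-s-1/s),\qquad f_1\in\Lambda.
\]
Now $\Pi m_\kappa=m_{\kappa+1^n}+\text{dominated terms}$. Looking at the
maximal terms of $f_1$, we see that $f_1\in\Lambda_{S''}$ for the smaller
ideal $S''=\{\kappa:\kappa+1^n\in S\}$. Since $\Pi$ is nonzero at
$x(\kappa+1^n;s)=x(\kappa;qs)$, the polynomial $f_1$ vanishes there for all
$\kappa\in S''$. So $f_1=0$.
\end{proof}

\begin{defn}
Let $B_\lambda(x;s)$ be the element of $\Lambda_{\{\mu:\mu\le\lambda\}}$
that equals $1$ at $x(\lambda;s)$ and vanishes at $x(\mu;s)$ for
$\mu<\lambda$. Its value at any $x(\mu;s)$ is written $B_\lambda(\mu;s)$.
The \emph{interpolation polynomial}
$\bar P^*_\lambda(x;s)=p_\lambda(s)B_\lambda(x;s)$ is the multiple in which
$m_\lambda$ has coefficient $1$.
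\end{defn}

The coefficient of $m_\lambda$ in $B_\lambda$ is nonzero, by Lemma
\ref{lem:interp} for the ideal $\{\mu:\mu<\lambda\}$. For the same reason,
$\bar P^*_\lambda$ is the only polynomial of the form
$m_\lambda+\text{dominated terms}$ that vanishes at $x(\mu;s)$ for all
$\mu<\lambda$.

\begin{lem}\label{lem:norm}
We have
$p_\lambda(s)=C^-_\lambda(q)\,C^+_\lambda(t^{2n-2}s^2)
\prod_ix_i(\lambda;s)^{-\lambda_i}$.
\end{lem}

\begin{proof}
We induct on $n+|\lambda|$, using the characterization just given. If
$\lambda_n=0$, then setting $x_n=s$ in $\bar P^*_\lambda(x;s)$ gives
$\bar P^*_\lambda(x_1,\dots,x_{n-1};ts)$, and the claimed value is
unchanged by $(n,s)\mapsto(n-1,ts)$.

If $\lambda=\kappa+1^n$, then
$\bar P^*_\lambda(x;s)=\Pi\,\bar P^*_\kappa(x;qs)$. At
$x=x(\lambda;s)=x(\kappa;qs)$ we have
\[
\Pi=\prod_ix_i^{-1}(1-q^{\lambda_i}t^{n-i})(1-q^{\lambda_i}t^{n-i}s^2).
\]
This is the contribution of the first column of $\lambda$ to the claimed
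value. The other columns contribute the claimed value of $p_\kappa(qs)$.
\end{proof}

\begin{thm}\label{thm:vanish}
We have $B_\nu(\mu;s)=0$ unless $\nu\subset\mu$. If $\nu+e_i$ is a
partition, then
\begin{equation}\label{eq:onebox}
B_\nu(\nu+e_i;s)=\frac{(1-qz_i)(1-s^2z_i^2)}{z_i(1-q)(1-s^2z_i)}
\prod_{j\ne i}\frac{\phi(z_j/qz_i)}{\phi(s^2z_iz_j)}.
\end{equation}
\end{thm}

\begin{proof}
For a scalar $u$, consider Rains' operator
\begin{gather*}
(Df)(x)=\sum_{\sigma\in\{\pm1\}^n}c(x_1^{\sigma_1},\dots,x_n^{\sigma_n})\,
f(q^{\sigma_1/2}x_1,\dots,q^{\sigma_n/2}x_n),\\
c(x)=\prod_j\frac{(1-sx_j)(1-ux_j)}{1-x_j^2}\prod_{j<k}\phi(x_jx_k).
\end{gather*}
By Lemma \ref{lem:tri}, $D$ preserves $\Lambda_S$ for every ideal $S$.
Index the terms by $J=\{j:\sigma_j=-1\}$, put $e_J=\sum_{j\in J}e_j$, and
let $c_J(\mu)$ be the coefficient at $x=x(\mu;s)$. Then
\[
(Df)(x(\mu;s))=\sum_Jc_J(\mu)\,f(x(\mu-e_J;q^{1/2}s)).
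\]
Only terms in which $\mu-e_J$ is a partition survive. Indeed, in any other
term either $n\in J$ and $\mu_n=0$, so that $1-s/x_n=0$, or $j\in J$,
$j+1\notin J$ and $\mu_j=\mu_{j+1}$ for some $j<n$, so that
$\phi(x_{j+1}/x_j)=0$.

Take $f=B_\nu(x;q^{1/2}s)$. The sum vanishes for $\mu<\nu$ and equals
$c_\emptyset(\nu)$ for $\mu=\nu$. Thus $Df=c_\emptyset(\nu)B_\nu(x;s)$, and
for \emph{every} $\mu$,
\begin{equation}\label{eq:D}
c_\emptyset(\nu)B_\nu(\mu;s)=\sum_Jc_J(\mu)B_\nu(\mu-e_J;q^{1/2}s).
\end{equation}
Given $\mu\ne\nu$, choose $i$ with $\mu_i\ne\nu_i$ and set
$u=1/x_i(\mu;s)$. Then $c_\emptyset(\mu)=0$ and $c_\emptyset(\nu)\ne0$, so
the first claim follows from \eqref{eq:D} by induction on $|\mu|$.

If $\mu=\nu+e_i$, only $J=\{i\}$ remains, and
$B_\nu(\mu;s)=c_{\{i\}}(\mu)/c_\emptyset(\nu)$. The denominator is
$c(sz_1,\dots,sz_n)$. The numerator is the same expression with $sz_i$
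replaced by $1/qsz_i=u$. Their quotient is \eqref{eq:onebox}.
\end{proof}

From now on, terms indexed by vectors that are not partitions are omitted
from all sums.

\begin{cor}\label{cor:pieri}
For any partition $\nu$,
\[
\bigl(X-X(x(\nu;s))\bigr)B_\nu(x;s)=\sum_i\psi_i(\nu;s)B_{\nu+e_i}(x;s),
\qquad
\psi_i(\nu;s)=\frac{1-qz_i}{qsz_i^2}\,R(s^2)\,V.
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:interp}, we need only compare values at $x(\mu;s)$ for
$|\mu|\le|\nu|+1$. Both sides vanish there unless $\mu=\nu+e_i$ for some
$i$. In that case the first factor on the left is
$(1-q)(1-qs^2z_i^2)/qsz_i$, and its product with \eqref{eq:onebox} is
$\psi_i(\nu;s)$.
\end{proof}

\section{Koornwinder polynomials}\label{sec:koorn}

Let $q,t,t_0,t_1,t_2,t_3$ be indeterminates. The dual parameters are
\[
\hat t_0=\sqrt{t_0t_1t_2t_3/q},\qquad \hat t_r=t_0t_r/\hat t_0\quad(r=1,2,3).
\]
We work over $\F=\Q(q^{1/2},t,t_0,\dots,t_3,\hat t_0)$. The hat extends to
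an involution of $\F$ that exchanges $t_0$ with $\hat t_0$ and fixes
$q^{1/2}$, $t$, $t_0t_1$, $t_0t_2$, $t_0t_3$. It acts on $\Lambda$ through
the coefficients. For $f\in\Lambda$ we write $f(\mu)=f(x(\mu;t_0))$, and
correspondingly $\hat f(\mu)=\hat f(x(\mu;\hat t_0))$. We also write
$B_\mu=B_\mu(x;t_0)$. The binomial coefficient in \eqref{eq:intro} is then
$\hat B_\mu(\lambda)$.

\begin{defn}
For a partition $\lambda$, let
\begin{gather}
k^0_\lambda=\prod_i(t^{n-i}t_0)^{-\lambda_i}\cdot
\frac{C^0_\lambda(t^n)\prod_{r=1}^3C^0_\lambda(t^{n-1}t_0t_r)}
{C^-_\lambda(t)\,C^+_\lambda(t^{2n-2}\hat t_0^2)},\notag\\
K_\lambda(x)=\sum_{\mu\subset\lambda}\hat B_\mu(\lambda)\,
\frac{k^0_\lambda}{k^0_\mu}\,\bar P^*_\mu(x;t_0).\label{eq:binom}
\end{gather}
\end{defn}

\begin{thm}\label{thm:sym}
We have $K_\lambda=m_\lambda+\text{dominated terms}$ and
$K_\lambda(t^{n-1}t_0,\dots,tt_0,t_0)=k^0_\lambda$. For all partitions
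$\lambda$ and $\mu$,
\begin{equation}\label{eq:sym}
K_\lambda(\mu)/k^0_\lambda=\hat K_\mu(\lambda)/\hat k^0_\mu.
\end{equation}
\end{thm}

\begin{proof}
The first claim is clear. Put $F_\lambda=K_\lambda/k^0_\lambda$. By Theorem
\ref{thm:vanish} we may extend the sum \eqref{eq:binom} over all
partitions, and Lemma \ref{lem:norm} gives
\begin{equation}\label{eq:F}
F_\lambda=\sum_\nu g_\nu\hat B_\nu(\lambda)B_\nu,\qquad
g_\nu=\frac{p_\nu(t_0)}{k^0_\nu}
=\frac{C^-_\nu(q)\,C^-_\nu(t)\,C^+_\nu(t^{2n-2}t_0^2)\,C^+_\nu(t^{2n-2}\hat t_0^2)}
{q^{\nu_1^2+\dots+\nu_n^2}\,C^0_\nu(t^n)\prod_{r=1}^3C^0_\nu(t^{n-1}t_0t_r)}.
\end{equation}
Thus $F_\lambda(0)=g_0=1$. Since $\hat g_\nu=g_\nu$, we also have
$F_\lambda(\mu)=\hat F_\mu(\lambda)$.
\end{proof}

\begin{rem}
In \cite{Rains}, the polynomials are defined by the first claim together
with \eqref{eq:sym} for $\mu<\lambda$. By Lemma \ref{lem:interp} and
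induction on $\lambda$, these conditions have at most one solution. So the
two definitions agree.
\end{rem}

The real task is to show that the $K_\lambda$ are Koornwinder's orthogonal
polynomials. Let $T_i$ be the substitution $x_i\mapsto qx_i$, and write
$x^{-1}=(1/x_1,\dots,1/x_n)$. Koornwinder's operator is
\begin{gather*}
L=\sum_i\Bigl(A_i(x)(T_i-1)+A_i(x^{-1})(T_i^{-1}-1)\Bigr),\\
A_i(x)=\frac{v(x_i)}{t^{n-1}\hat t_0}\prod_{j\ne i}\phi(x_ix_j)\phi(x_i/x_j),
\qquad
v(y)=\frac{\prod_{r=0}^3(1-t_ry)}{(1-y^2)(1-qy^2)}.
\end{gather*}
Put $A^\pm_i(\mu)=A_i(x(\mu;t_0)^{\pm1})$. In the notation of Section
\ref{sec:notation},
\begin{equation}\label{eq:Aplus}
A^+_i(\nu)=\frac{U\prod_{r=1}^3(1-t_0t_rz_i)}{t^{n-1}\hat t_0\,R(t_0^2)}.
\end{equation}

\begin{lem}\label{lem:L}
We have $Lm_\lambda=E_\lambda m_\lambda+\text{dominated terms}$, where
$E_\lambda=\hat X(\lambda)-\hat X(0)$. For $f\in\Lambda$,
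\begin{equation}\label{eq:grid}
(Lf)(\mu)=\sum_{i,\pm}A^\pm_i(\mu)\bigl(f(\mu\pm e_i)-f(\mu)\bigr),
\end{equation}
where only partitions $\mu\pm e_i$ occur.
\end{lem}

\begin{proof}
For $f\in\Lambda$, the polynomial $T_i^{\pm1}f-f$ vanishes when
$qx_i^{\pm2}=1$. This cancels the denominator $1-qx_i^{\pm2}$, so Lemma
\ref{lem:tri} applies. The constant term of $A_i(x^{\pm1})$ is
$(t^{n-i}\hat t_0)^{\pm1}$, which gives $E_\lambda$. If $\mu\pm e_i$ is not
a partition, then $A_i^\pm(\mu)$ has a factor $\phi(1/t)$ or $v(1/t_0)$,
and so vanishes.
\end{proof}

The key step is that $L$ removes at most one box from an interpolation
polynomial.

\begin{lem}\label{lem:lower}
For any partition $\mu$,
\[
(L-E_\mu)B_\mu=\sum_iA^+_i(\mu-e_i)B_{\mu-e_i}.
\]
\end{lem}

\begin{proof}
Both sides lie in the span of the $m_\kappa$ with $\kappa<\mu$, so it is
enough to compare their values at each such $\kappa$. There
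$B_\mu(\kappa)=B_\mu(\kappa-e_i)=0$, and by \eqref{eq:grid} we must show
\[
\sum_iA^+_i(\kappa)B_\mu(\kappa+e_i)=\sum_iA^+_i(\mu-e_i)B_{\mu-e_i}(\kappa).
\]
This holds term by term. Fix $i$ and put $\nu=\mu-e_i$. By Theorem
\ref{thm:vanish}, neither side has a nonzero $i$th term unless
$\nu\subset\kappa$. Since $|\kappa|\le|\mu|$ and $\kappa\ne\mu$, there are
two such cases.

If $\kappa=\nu$, both terms equal $A^+_i(\nu)$.

Otherwise $\kappa=\nu+e_j$ with $j\ne i$. Then $\nu=\kappa\cap\mu$ and
$\nu+e_i+e_j=\kappa\cup\mu$ are partitions, and the claim is
\[
A^+_i(\nu+e_j)\,B_{\nu+e_i}(\nu+e_i+e_j)=A^+_i(\nu)\,B_\nu(\nu+e_j).
\]
The left side is obtained from the right by replacing $z_j$ by $qz_j$ in
the first factor and $z_i$ by $qz_i$ in the second. By the definition of
$A_i$ and by \eqref{eq:onebox}, the parts affected are, respectively,
\[
\phi(t_0^2z_iz_j)\,\phi(z_i/z_j)\qquad\text{and}\qquad
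\phi(z_i/qz_j)/\phi(t_0^2z_iz_j).
\]
Their product is $\phi(z_i/z_j)\phi(z_i/qz_j)$ both before and after the
replacement.
\end{proof}

\begin{thm}\label{thm:eigen}
We have $LK_\lambda=E_\lambda K_\lambda$. The coefficients of $K_\lambda$
are rational in $q,t,t_0,\dots,t_3$ and symmetric in $t_0,\dots,t_3$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:ratios} to \eqref{eq:F}. Since
$q^{-2\nu_i-1}t^{2i-1-n}=t^{n-1}/qz_i^2$, we obtain
\[
\frac{g_{\nu+e_i}}{g_\nu}
=\frac{t^{n-1}(1-qz_i)}{qz_i^2}\cdot
\frac{V\,R(t_0^2)\,R(\hat t_0^2)}{U\prod_{r=1}^3(1-t_0t_rz_i)}
=\frac{\psi_i(\nu;\hat t_0)}{A^+_i(\nu)}.
\]
By Lemma \ref{lem:lower}, the coefficient of $B_\nu$ in $LF_\lambda$ is
therefore
\[
E_\nu g_\nu\hat B_\nu(\lambda)+\sum_iA^+_i(\nu)g_{\nu+e_i}\hat B_{\nu+e_i}(\lambda)
=g_\nu\Bigl(E_\nu\hat B_\nu(\lambda)
+\sum_i\psi_i(\nu;\hat t_0)\hat B_{\nu+e_i}(\lambda)\Bigr).
\]
Corollary \ref{cor:pieri}, with $s=\hat t_0$ and $x=x(\lambda;\hat t_0)$,
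evaluates the last sum as $(E_\lambda-E_\nu)\hat B_\nu(\lambda)$. Hence
$LF_\lambda=E_\lambda F_\lambda$.

The $E_\lambda$ are distinct, so $K_\lambda$ is the only eigenfunction of
$\hat t_0L$ with leading term $m_\lambda$. That operator is rational in the
six parameters and symmetric in $t_0,\dots,t_3$, which gives the second
claim.
\end{proof}

\bigskip
We turn to the inner products. Let $I(f)$ be the coefficient of $K_0=1$
when $f\in\Lambda$ is expanded in the basis $K_\lambda$. For complex
parameters $q,t,t_0,\dots,t_3$ of modulus less than $1$, Koornwinder's
density on the unit torus, with respect to Haar measure $d\T$, is
\[
w(x)=\prod_i\frac{(x_i^{\pm2};q)}{\prod_{r=0}^3(t_rx_i^{\pm1};q)}
\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)}{(tx_i^{\pm1}x_j^{\pm1};q)}.
\]
Here each symbol stands for the product over all choices of sign. A
statement about special parameter values is asserted wherever the rational
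functions in it are defined.

\begin{thm}\label{thm:orth}
If $\lambda\ne\mu$, then $\int K_\lambda K_\mu\,w\,d\T=0$ and
$I(K_\lambda K_\mu)=0$.
\end{thm}

\begin{proof}
By continuity we may take the six parameters to be algebraically
independent. Fix $i$, fix the $x_j$ with $j\ne i$ on the unit circle, and
put
\[
h(y)=\frac{(y^2;q)}{\prod_{r=0}^3(t_ry;q)}
\prod_{j\ne i}\frac{(yx_j^{\pm1};q)}{(tyx_j^{\pm1};q)}.
\]
This is holomorphic for $|y|\le1$. Up to factors independent of $x_i$, we
have $w=h(x_i)h(1/x_i)$ and $A_i=h(qx_i)/h(x_i)$, so that
$A_iw=h(qx_i)h(1/x_i)$. Thus $A_iw$ is holomorphic for
$1\le|x_i|\le1/|q|$ and invariant under $x_i\mapsto1/qx_i$. This
substitution exchanges $f$ and $T_if$ for $f\in\Lambda$. Making it and
moving the contour back, we find for $f_1,f_2\in\Lambda$ that
\[
\int(T_if_1-f_1)\,f_2\,A_iw\,d\T=-\int(T_if_1-f_1)\,(T_if_2)\,A_iw\,d\T.
\]
The two halves of $L$ contribute equally to $\int(Lf_1)f_2\,w\,d\T$, by the
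symmetry $x\mapsto x^{-1}$. Hence
\[
\int(Lf_1)f_2\,w\,d\T=-\sum_i\int(T_if_1-f_1)(T_if_2-f_2)\,A_iw\,d\T,
\]
which is symmetric in $f_1$ and $f_2$. Since $E_\lambda\ne E_\mu$, Theorem
\ref{thm:eigen} gives the first claim. The case $\mu=0$ shows that
\begin{equation}\label{eq:I}
\int f\,w\,d\T=I(f)\int w\,d\T.
\end{equation}
For the second claim, take algebraically independent parameters in $(0,1)$,
where $\int w\,d\T>0$.
\end{proof}

\begin{rem}
The $K_\lambda$ are thus the polynomials of \cite{Koo}. Consequently
\eqref{eq:binom} is the binomial formula, and Theorem \ref{thm:sym} proves
the evaluation and symmetry conjectures. The orthogonality theorem in
\cite{Rains} is worded for moduli at most $1$. On that boundary the density
is in general undefined or singular, and the adjointness lemma used there
assumes strict inequalities, as we do.
\end{rem}

\begin{thm}\label{thm:norm}
We have $I(K_\lambda K_\mu)=\delta_{\lambda\mu}N_\lambda$ and
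$\int K_\lambda K_\mu\,w\,d\T=\delta_{\lambda\mu}N_\lambda\int w\,d\T$,
where, with $a=t_0t_1t_2t_3/q$,
\[
N_\lambda=
\frac{C^-_\lambda(q)\,C^0_\lambda(t^n)\prod_{0\le r<r'\le3}C^0_\lambda(t^{n-1}t_rt_{r'})}
{C^-_\lambda(t)\,C^+_\lambda(t^{2n-2}a)}\,Y_\lambda,
\qquad
Y_\lambda=\frac{C^+_\lambda(qt^{2n-3}a)\,C^0_\lambda(qt^{n-2}a)}
{C^0_{2\lambda^2}(qt^{2n-2}a)}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:orth}, \eqref{eq:I} and continuity, it remains to show
that $I(F_\lambda^2)$ equals $H_\lambda:=N_\lambda/(k^0_\lambda)^2$.
Evaluate the eigenvalue equation for $\hat F_\mu$ at $x(\lambda;\hat t_0)$,
using the dual of \eqref{eq:grid}, and apply \eqref{eq:sym}. The result
says that
\[
\bigl(X-X(0)\bigr)F_\lambda
=\sum_{i,\pm}\hat A^\pm_i(\lambda)\bigl(F_{\lambda\pm e_i}-F_\lambda\bigr)
\]
holds at every point $x(\mu;t_0)$. By Lemma \ref{lem:interp}, it holds
identically. Computing $I(XF_\nu F_{\nu+e_i})$ in two ways now gives
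\begin{equation}\label{eq:normrec}
\hat A^+_i(\nu)\,I(F_{\nu+e_i}^2)=\hat A^-_i(\nu+e_i)\,I(F_\nu^2).
\end{equation}
Since $\hat A_i^+(\nu)\ne0$ and $H_0=1$, we need only check that $H$
satisfies the same recurrence.

The products $t_2t_3$, $t_1t_3$, $t_1t_2$ are the numbers
$q\hat t_0/\hat t_r$ for $r=1,2,3$, so
\[
H_\lambda=\prod_j(t^{n-j}t_0)^{2\lambda_j}\cdot
\frac{C^-_\lambda(q)\,C^-_\lambda(t)\,C^+_\lambda(t^{2n-2}a)}{C^0_\lambda(t^n)}
\,Y_\lambda
\prod_{r=1}^3\frac{C^0_\lambda(t^{n-1}q\hat t_0/\hat t_r)}{C^0_\lambda(t^{n-1}t_0t_r)}.
\]
Passing from $\nu$ to $\nu+e_i$ adds four boxes to $2\nu^2$, and they
contribute $(qaz_i^2;q)_2(qaz_i^2/t;q)_2$ to the denominator of $Y$. Lemma
\ref{lem:ratios} and the dual of \eqref{eq:Aplus} therefore give
\begin{gather}
\partial Y=\frac{1}{(qaz_i^2;q)_2\prod_{j\ne i}\phi(qaz_iz_j/t)},\notag\\
\hat A^+_i(\nu)\,\partial H
=t_0\,V\,\partial Y\prod_{r=0}^3(1-q\hat t_0z_i/\hat t_r).\label{eq:dH}
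\end{gather}
On the other hand, by definition,
\[
\hat A^-_i(\nu+e_i)=\frac{\hat v(1/q\hat t_0z_i)}{t^{n-1}t_0}\,V
\prod_{j\ne i}\phi(1/qaz_iz_j).
\]
Since $\hat t_0\hat t_1\hat t_2\hat t_3=qt_0^2$, and by \eqref{eq:phi}, we
have
\[
\hat v(1/q\hat t_0z_i)
=\frac{t_0^2\prod_{r=0}^3(1-q\hat t_0z_i/\hat t_r)}{(qaz_i^2;q)_2},
\qquad
\phi(1/qaz_iz_j)=\frac{t}{\phi(qaz_iz_j/t)}.
\]
So $\hat A^-_i(\nu+e_i)$ equals \eqref{eq:dH}, as required.
\end{proof}

\bigskip
Finally, consider the $q$-Racah weight of \cite{vDS}. With
$\tau_i=t^{n-i}t_0$ and the normalization $\Delta(0)=1$, it is
\begin{gather*}
\Delta(\mu)=\prod_i\beta_{\mu_i}(\tau_i)
\prod_{i<j}\gamma_{\mu_i+\mu_j}(\tau_i\tau_j)\,\gamma_{\mu_i-\mu_j}(\tau_i/\tau_j),\\
\beta_k(y)=\hat t_0^{-2k}\,\frac{1-q^{2k}y^2}{1-y^2}
\prod_{r=0}^3\frac{(t_ry;q)_k}{(qy/t_r;q)_k},\qquad
\gamma_k(y)=t^{-k}\,\frac{1-q^ky}{1-y}\,\frac{(ty;q)_k}{(qy/t;q)_k}.
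\end{gather*}

\begin{thm}\label{thm:racah}
Suppose $t_0t_1=t^{1-n}q^{-m}$ for an integer $m\ge0$, the parameters being
otherwise generic, and put
$\langle f\rangle=\sum_{\nu\subset m^n}\Delta(\nu)f(\nu)$. Then
$\langle1\rangle\ne0$ and
\[
\langle K_\lambda K_\mu\rangle/\langle1\rangle=\delta_{\lambda\mu}N_\lambda.
\]
\end{thm}

\begin{proof}
For $\mu\subset\lambda$, the factors $C^0_\mu$ cancel from
$k^0_\lambda/k^0_\mu$. So the denominators in $K_\lambda$ and $N_\lambda$
involve only $q,t,t_0,\hat t_0$. These four remain algebraically
independent. Hence Theorem \ref{thm:eigen} and the formula for
$I(K_\lambda K_\mu)$ specialize, and the $E_\lambda$ remain distinct.

Directly from the definitions,
\[
\frac{\beta_{k+1}(y)}{\beta_k(y)}=\frac{v(q^ky)}{v(1/q^{k+1}y)},\qquad
\frac{\gamma_{k+1}(y)}{\gamma_k(y)}=\frac{\phi(q^ky)}{\phi(1/q^{k+1}y)}.
\]
It follows that $\Delta(\nu)A^+_i(\nu)=\Delta(\nu+e_i)A^-_i(\nu+e_i)$.
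Also, $\Delta(\nu)$ has the factor $(q^{-m};q)_{\nu_1}$, so it vanishes
unless $\nu\subset m^n$. If we multiply \eqref{eq:grid} by $\Delta(\mu)$
and sum over all $\mu$, the terms therefore cancel in pairs, and
$\langle Lf\rangle=0$. Thus $\langle K_\lambda\rangle=0$ for
$\lambda\ne0$, which means that $\langle f\rangle=I(f)\langle1\rangle$ for
all $f$. The functional $\langle\cdot\rangle$ is nonzero by Lemma
\ref{lem:interp}, so $\langle1\rangle\ne0$. Now apply Theorem
\ref{thm:norm}.
\end{proof}

\end{document}
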